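\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\p}{\partial}
\newcommand{\Proof}{\centerline{Proof:}\nopagebreak}

\begin{document}

\title{L\'evy transformations of quasilinear systems:\\
existence without Riemann invariants and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov derived the L\'evy transformations of semihamiltonian systems, and their adjoints, from the geometry of line congruences. We show that the L\'evy transformation exists for any quasilinear system
$$
u^i_t=v^i_j(u)\,u^j_x,\qquad i=1,\dots,n,
$$
with a simple real characteristic velocity and a conserved density which varies along the corresponding eigenvector. The transformed system and the image of the transformation are found explicitly.

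For semihamiltonian systems we prove that, near a generic point, the classical transformations generate all the others. Any linear differential transformation of conservation laws with a finite-dimensional kernel is a composition of L\'evy, Laplace and reciprocal transformations. There are no restrictions on its order, on $n$, or on the Laplace sequences. The intermediate systems can always be kept strictly hyperbolic if and only if $n\le 3$. With the adjoint L\'evy transformations they can be kept so for all $n$, and transformations with pseudopotentials are covered too. In the absence of characteristic integrals, linearity need not be assumed.

\bigskip

Subj. Class.: Differential Geometry, Integrable Systems.
\end{abstract}

\section{Quasilinear systems. Conjugate hypersurfaces}

All functions below are $C^\infty$, all considerations are local, and $n\ge2$. A pair of functions $(h,g)$ is a conservation law $h_t=g_x$ of the system
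\begin{equation}
u^i_t=v^i_j(u)\,u^j_x
\label{sys}
\end{equation}
if $dg=dh\,v$, where 1-forms are written as rows. Constant pairs are allowed. A system in the conservative form $u^i_t=f^i(u)_x$ defines the congruence of lines $y^i=u^iy^0-f^i$ in $A^{n+1}$, see \cite{AF}.

Ferapontov \cite{Fer} proved that, for a strictly hyperbolic system, the hypersurfaces conjugate to this congruence correspond to conservation laws. For semihamiltonian systems he used them to construct the L\'evy transformations, and he inverted these by the adjoint L\'evy transformations. In sect.~1 and 2 we remove the assumptions on the system. In sect.~3--8 we prove the converse of his theorems: semihamiltonian systems have no transformations besides compositions of the classical ones (Theorems 3--6).

Put ${\bf u}=(1,u^1,\dots,u^n)$ and ${\bf f}=(0,f^1,\dots,f^n)$. A function $\varphi$ with $\det(v-\varphi)\ne0$ defines the hypersurface ${\bf r}=\varphi\,{\bf u}-{\bf f}$, transversal to the lines. We call it conjugate to the congruence if $v$ is self-adjoint with respect to its second fundamental form $II$. For distinct real eigenvalues this says that the eigenvectors are pairwise conjugate, which is the definition in \cite{Fer}.

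\begin{theorem}
Whatever the eigenvalues and the Jordan form of $v$, the hypersurface ${\bf r}$ is conjugate to the congruence if and only if $\varphi=g/h$ for a conservation law $(h,g)$.
\end{theorem}

\Proof

Normalize the conormal $\nu$ by $\langle\nu,{\bf u}\rangle=1$ and put $\eta=\langle\nu,d{\bf u}\rangle$. From $d{\bf r}={\bf u}\,d\varphi-d{\bf u}\,(v-\varphi)$ we get $d\varphi=\eta\,(v-\varphi)$. Since $II(X,Y)=-\langle X\nu,Y{\bf r}\rangle$,
$$
II\bigl(X,(v-\varphi)^{-1}Y\bigr)=\eta(X)\eta(Y)+\langle X\nu,Y{\bf u}\rangle .
$$
Antisymmetrization of the right-hand side gives $d\eta(X,Y)$. So $v$ is self-adjoint if and only if $\eta=d\ln h$ for some $h>0$, that is, $d(\varphi h)=dh\,v$. \hfill$\Box$

\section{L\'evy transformations of arbitrary systems}

Let $\xi$ be a field of real eigenvectors of (\ref{sys}), $v\xi=\lambda\xi$, and let $(h,g)$ be a conservation law with $\xi h\ne0$. The Lie derivative of $v$ satisfies $(L_\xi v)\xi=(\xi\lambda)\xi$. Choose a 1-form $\theta$ with $\theta(\xi)=1-\xi\lambda$ and put
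$$
B=L_\xi v+\xi\otimes\theta,\qquad Q=(\xi h)(\lambda-v)-hB,
$$
so that $B\xi=\xi$ and $Q\xi=-h\xi$. We assume $\det Q\neq0$.

If $\lambda$ is a simple eigenvalue, this can always be achieved by adding a constant to $h$. Indeed, at a given point the determinant of $Q$ on the quotient by $\xi$ is a polynomial in the value of $h$, and it is nonzero at $h=0$. Define
\begin{equation}
W=BQ^{-1},\qquad V=v+W(hv-g).
\label{V}
\end{equation}

\begin{theorem}
For any conservation law $(u,f)$ of system (\ref{sys}), the pair
\begin{equation}
U=u-ph,\qquad F=f-pg,\qquad p=\frac{\xi u}{\xi h},
\label{levy}
\end{equation}
is a conservation law of the system with the matrix $V$. The kernel of this transformation is spanned by $(h,g)$. Its image consists exactly of the conservation laws $(U,F)$ for which the form $dU\,W$ is closed, and the inverse is
\begin{equation}
u=U+ph,\qquad f=F+pg,\qquad dp=dU\,W.
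\label{inverse}
\end{equation}
\end{theorem}

\Proof

The forms $\omega=du-p\,dh$ and $\omega v=df-p\,dg$ vanish on $\xi$. By Cartan's formula,
$$
L_\xi\omega=(\xi h)\,dp-(\xi p)\,dh,\qquad
L_\xi(\omega v)=\lambda(\xi h)\,dp-(\xi p)\,dg .
$$
Hence $\omega B=\omega\,L_\xi v=(\xi h)\,dp\,(\lambda-v)$. Substituting $\omega=dU+h\,dp$, we obtain $dU\,B=dp\,Q$, or $dp=dU\,W$. Therefore
$$
dF=\omega v-g\,dp=dU\,v+dp\,(hv-g)=dU\,V .
$$
If $U=F=0$, then $p$ is constant, which gives the kernel.

Conversely, let $dF=dU\,V$ and $dU\,W=dp$, and define $u,f$ by (\ref{inverse}). Then $df=(dU+h\,dp+p\,dh)\,v=du\,v$. Since $W\xi=-\xi/h$, we have $\xi U+h\,\xi p=0$. Thus $\xi u=p\,\xi h$, and (\ref{levy}) holds. \hfill$\Box$

\medskip

As in \cite{Fer}, the lines $y^i=U^iy^0-F^i$ are the tangents in the direction $\xi$ to the conjugate hypersurface $\varphi=g/h$. The new feature is that the eigenvectors of $V$ other than $\xi$ may differ from those of $v$.

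{\bf Remark 1}. For a semihamiltonian system and $\xi=\p_\alpha$ (the notation is recalled in sect.~3) the matrices $V$ and $W$ are diagonal, with the entries
$$
\Lambda^\alpha=\frac gh,\quad
\Lambda^i=\frac{\lambda^i\p_\alpha h-a_{i\alpha}g}{\p_\alpha h-a_{i\alpha}h};
\qquad
\mu^\alpha=-\frac1h,\quad
\mu^i=\frac{a_{i\alpha}}{\p_\alpha h-a_{i\alpha}h}.
$$
Up to the sign of $\mu$, these are the formulae of \cite{Fer}. In this case $W$ is a commuting flow of $V$, the form $dU\,W$ is always closed, and (\ref{inverse}) is the adjoint L\'evy transformation.

{\bf Remark 2}. In general the closedness condition is a real restriction. Take
$$
s_t=0,\qquad \bigl((1+sC)y\bigr)_t=(Ay)_x,\qquad
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
C=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
with $y=(y^1,y^2)^t$ and $0<s<1$. The velocities $0,\pm(1-s^2)^{-1/2}$ are distinct. The system is not diagonalizable, because the eigendirections of $(1+sC)^{-1}A$ vary with $s$. For $\xi=\p_s$, $h=s$, $g=0$, formulae (\ref{V}) give $W=(-1/s)\oplus C$ and $V=0\oplus A$. So the L\'evy transform has constant coefficients. Its conservation law $U=F=(y^1)^2$ is not in the image, since $dU\,W=2y^1dy^2$.

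\section{Transformations of semihamiltonian systems}

Let $\p_i=\p/\p R^i$. By a semihamiltonian system we mean a system $R^i_t=\lambda^iR^i_x$ together with functions $a_{ij}$ such that, for distinct indices,
\begin{equation}
\p_j\lambda^i=a_{ij}(\lambda^j-\lambda^i),\qquad
\p_ka_{ij}=a_{ik}a_{kj}+a_{ij}a_{jk}-a_{ij}a_{ik}.
\label{semi}
\end{equation}
Its conservation laws are the solutions of
\begin{equation}
\p_if=\lambda^i\p_iu,\qquad
\p_i\p_ju=a_{ij}\p_iu+a_{ji}\p_ju\quad(i\ne j).
\label{cl}
\end{equation}
For distinct velocities these are the usual notions \cite{Tsarev}. We allow coinciding velocities only in intermediate systems. Conditions (\ref{semi}) are the compatibility conditions of (\ref{cl}). By Darboux's theorem \cite{Darboux,Tsarev}, there is a unique local solution with $u$ prescribed on the coordinate lines through a point and $f$ prescribed at that point.

The classical transformations are the following \cite{Fer,FerL,KT}:
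$$
\begin{array}{lll}
\mbox{L\'evy }{\cal L}_\alpha: &
U=u-h\,\p_\alpha u/\p_\alpha h, & F=f-g\,\p_\alpha u/\p_\alpha h;\\[2pt]
\mbox{adjoint L\'evy }{\cal L}^*_\alpha: &
U=u-q/\mu^\alpha, & F=f-\lambda^\alpha q/\mu^\alpha;\\[2pt]
\mbox{Laplace }S_{\alpha\beta}: &
U=u-\p_\alpha u/a_{\beta\alpha}, & F=f-\lambda^\beta\p_\alpha u/a_{\beta\alpha};\\[2pt]
\mbox{reciprocal }\rho: &
u=Uh_1+Fh_2, & f=Ug_1+Fg_2 .
\end{array}
$$
Here $(h,g)$ and $(h_a,g_a)$ are fixed conservation laws, $h_1g_2\ne h_2g_1$, and $\p_iq=\mu^i\p_iu$ for a commuting flow $\mu$. The transformation $\rho$ comes from the change $dX=h_1dx+g_1dt$, $dT=h_2dx+g_2dt$, and its inverse is again reciprocal.

From now on we fix a strictly hyperbolic semihamiltonian system, the {\it source}. On the same domain we fix an arbitrary strictly hyperbolic system $R_T=V(R)R_X$, the {\it target}. Let $q=(q^1,\dots,q^m)$, $m\ge0$, be pseudopotentials:
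\begin{equation}
\p_iq=\Gamma_i(R)\,q+P_i[u,f].
\label{q}
\end{equation}
The $P_i$ are linear differential operators, and (\ref{q}) is assumed compatible by virtue of (\ref{cl}).

{\bf Definition}. A {\it linear transformation} ${\cal T}$ is a pair of linear expressions $U,F$ in $q,u,f$ and their derivatives, with coefficients depending on $R$, such that $dF=dU\,V$ by virtue of (\ref{cl}), (\ref{q}). It is {\it local} if $m=0$. It has {\it finite kernel} if, at each point, the germs of solutions $(u,f,q)$ with $U=F=0$ form a finite-dimensional space.

The closest earlier classification is due to Shemyakova \cite{Shem}. She proved that the Darboux transformations of one operator $\p_x\p_y+a\p_x+b\p_y+c$ factor into Wronskian and Laplace ones, provided that its Laplace chain is long enough. A discrete analogue is in \cite{Smirnov}. That setting corresponds to linear local transformations with $n=2$. For general $n$, compositions of the classical transformations were studied in \cite{LM,Doliwa,Fer}, and terminating Laplace sequences in \cite{Ag}.

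\section{Orders of linear expressions. Regular pairs}

``Near a generic point'' will mean near each point of an open dense set. The following device takes care of shrinking the domain. Fix a maximal family ${\cal F}$ of nonempty open sets closed under finite intersections. A dense open subset of a member is a member. If a union of two open sets is a member, then so is one of them. Hence the smooth functions defined on members, identified when they agree on a member, form a field $K$.

Whatever exists near each point of a member exists on a member: take a maximal disjoint union of small balls. So the theorems of Frobenius and Darboux can be used over $K$. Finitely many identities and inequations over $K$ hold on a ball inside any prescribed member, and every nonempty open set belongs to some ${\cal F}$. Thus conclusions proved over $K$ hold near a generic point.

Let $\hat M$ be the $K$-space with the formal basis
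$$
q^1,\dots,q^m,\quad u,\quad f,\quad \p_i^ku\quad(1\le i\le n,\ k\ge1).
$$
Equations (\ref{cl}), (\ref{q}) define commuting derivations $\p_i$ on it. A {\it submodule} is a subspace stable under all $\p_i$. Let $M$ be the submodule generated by $u,f$. A {\it solution} of a submodule $N$ is a $K$-linear map $N\to K$ commuting with the $\p_i$.

The solutions of $\hat M$ are the solutions of (\ref{cl}), (\ref{q}). By Darboux's theorem they span the dual of any finite-dimensional subspace. A nonzero polynomial over $K$ cannot vanish at all real points. So real linear combinations of solutions can be put in general position with respect to any finite set of such subspaces. We call them generic.

Let $\deg_iw$ be the largest $k$ for which $\p_i^ku$ occurs in $w\in\hat M$, and $0$ if there is none. Fix $\ell\ge1$ with $\deg_i\p_jq^a\le\ell$ for all $i,j,a$. By (\ref{cl}), for $j\neq i$ the element $\p_j\p_i^ku$ is a combination of $\p_ju$ and $\p_iu,\dots,\p_i^ku$. Consequently
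\begin{equation}
\deg_i\p_jw\le\max(\ell,\deg_iw)\ \ (j\ne i),\qquad
\deg_i\p_iw\le\max(\ell,\deg_iw+1).
\label{deg}
\end{equation}
If $\deg_iw>\ell$, then $\p_i$ raises $\deg_i$ exactly by one and keeps the leading coefficient. We may therefore define
$$
\ord_iw=\deg_i(\p_i^kw)-k\quad\mbox{for any $k$ with }\deg_i(\p_i^kw)>\ell,
$$
and $\ord_iw=-\infty$ if there is no such $k$. The order can be negative; for instance, $\ord_i(f-\lambda^iu)\le-1$. For $\ord_iw\le d$, let $\sigma_i^d(w)$ be the coefficient of $\p_i^{d+k}u$ in $\p_i^kw$ for large $k$.

The inequality $\ord_iw\le d$ means that $\deg_i\p_i^kw\le\max(\ell,d+k)$ for all $k$. Together with (\ref{deg}) and the Leibniz rule, this gives two properties.

{\it
1. The set $\{\ord_i\le d\}$ is a subspace stable under $\p_j$, $j\ne i$. On it $\sigma_i^d$ is a $K$-linear functional with the kernel $\{\ord_i\le d-1\}$.

2. $\ord_i\p_iw=\ord_iw+1$ and $\sigma_i^{d+1}(\p_iw)=\sigma_i^d(w)$.}

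Vectors of ${\mathbb Z}^n$ are compared componentwise, $e_i$ are the unit vectors, and $|D|=\sum D_i$. For a submodule $N$ put
$$
N(D)=\{w\in N:\ \ord_iw\le D_i\ \mbox{for all}\ i\}.
$$
These spaces are finite-dimensional. They imitate the Riemann--Roch spaces of a curve with $n$ marked points, and $D$ plays the part of the charge in the multicomponent KP theory, compare \cite{Doliwa}. Properties 1 and 2 imply a third.

{\it 3. The jump $\dim N(D)-\dim N(D-e_i)$ is $0$ or $1$, and it is a nondecreasing function of $D$.}

Indeed, an element $w\in N(D)$ with $\ord_iw=D_i$ also gives a jump at $D+e_j$ for $j\ne i$, and $\p_iw$ gives one at $D+e_i$.

{\bf Definition}. A pair $(N,D)$ is {\it regular} if $\dim N(D)=2$ and $\dim N(D-e_i)=1$ for all $i$. It is {\it strict} if, in addition, $N(D-e_i-e_j)=0$ for all $i\neq j$.

Geometrically, $N(D)$ is the line of a congruence and the $N(D-e_i)$ are its focal points. By property 3, a regular pair satisfies
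\begin{equation}
\dim N(E)\ge2+|E|-|D|,\quad\mbox{with equality for } E\ge D.
\label{RR}
\end{equation}
In particular, two regular pairs $(N,D)$, $(N',D')$ with $N'\subset N$ have
\begin{equation}
\dim N/N'=|D'|-|D|.
\label{codim}
\end{equation}

Given finitely many regular pairs, we choose two generic solutions $s_1,s_2$ of $\hat M$, the same for all of them. The {\it normalized basis} $\bar u,\bar f$ of $N(D)$ is the basis dual to $s_1,s_2$. Since $s_2$ does not vanish on the line $N(D-e_i)$, we have $\ord_i\bar u=D_i$ for all $i$.

\begin{lemma}
Let $(N,D)$ be regular.

(a) The elements $\bar u,\bar f,\p_i^k\bar u$ form a basis of $N$, and $(\bar u,\bar f)$ satisfies equations (\ref{cl}) of some semihamiltonian system. This system is strictly hyperbolic if and only if the pair is strict.

(b) If $z\ne0$ is a solution of $N$ and $(\ker z,D+e_\alpha)$ is regular, then its normalized basis is obtained from $(\bar u,\bar f)$ by ${\cal L}_\alpha$.

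(c) If $(N,D+e_\alpha-e_\beta)$ is regular, $\alpha\ne\beta$, then its normalized basis is obtained from $(\bar u,\bar f)$ by $S_{\alpha\beta}$.
\end{lemma}

\Proof

(a) We have $\ord_i\p_i^k\bar u=D_i+k$ and $\ord_j\p_i^k\bar u\le D_j$ for $j\ne i$. By (\ref{RR}), for $E\ge D$ the elements $\bar u,\bar f,\p_i^k\bar u$ with $1\le k\le E_i-D_i$ form a basis of $N(E)$. The solutions $s_1,s_2$ kill all derivatives of $\bar u,\bar f$. So the expansions of $\p_i\bar f\in N(D+e_i)$ and $\p_i\p_j\bar u\in N(D+e_i+e_j)$ contain neither $\bar u$ nor $\bar f$. This gives (\ref{cl}) with some coefficients $\bar\lambda^i,\bar a_{ij}$. They satisfy (\ref{semi}) because the $\p_i\bar u$ are independent.

Since $\p_i(\bar f-\bar\lambda^i\bar u)=-(\p_i\bar\lambda^i)\bar u$, the line $N(D-e_i)$ is spanned by $\bar f-\bar\lambda^i\bar u$. These lines are distinct exactly when the velocities are.

(b), (c) The new basis $U,F$ lies in $N(D+e_\alpha)$, and $s_1,s_2$ take the same values on it as on $\bar u,\bar f$. Hence
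$$
U=\bar u-c\,\p_\alpha\bar u,\qquad F=\bar f-c'\,\p_\alpha\bar u .
$$
In case (b), $(h,g)=(z(\bar u),z(\bar f))$ is a nonzero conservation law. From $z(U)=z(F)=0$ we get $h=c\,\p_\alpha h$ and $g=c'\p_\alpha h$; in particular, $\p_\alpha h\ne0$. In case (c), the values of $\sigma_\beta^{D_\beta}$ on $\bar u,\bar f,\p_\alpha\bar u$ are proportional to $1,\bar\lambda^\beta,\bar a_{\beta\alpha}$, while it vanishes on $U,F$. So $c\,\bar a_{\beta\alpha}=1$ and $c'\bar a_{\beta\alpha}=\bar\lambda^\beta$. \hfill$\Box$

\begin{lemma}
Let $U,F\in\hat M$ be a linear transformation, $N$ the submodule they generate, and $D_i=\max(\ord_iU,\ord_iF)$. If the kernel is finite, then all $D_i$ are finite. If all $D_i$ are finite, then the target is semihamiltonian with the Riemann invariants $R^i$, the pair $(N,D)$ is strict, and its normalized basis is a reciprocal transform of $(U,F)$.
\end{lemma}

\Proof

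Suppose $D_i=-\infty$. The elements $\p_i^kU,\p_i^kF$, $k\ge0$, have $\deg_i\le\ell$, and their other degrees are bounded. So they span a finite-dimensional space, and its basis $w$ satisfies a linear homogeneous equation $\p_iw=\Gamma w$. Put the origin at a point near which these identities hold.

Take $u=0$ on the $j$-th axes for $j\neq i$. On the $i$-th axis take any $u$ with zero $\ell$-jet at the origin, and put $f(0)=0$, $q(0)=0$. On the hyperplane $R^i=0$ we have $u=f=0$ by uniqueness. The functions $\p_iu,\dots,\p_i^\ell u,q$ then satisfy linear homogeneous equations along this hyperplane, so they vanish on it too. Thus $w=0$ on the hyperplane, and hence near the origin. The kernel is therefore infinite-dimensional.

Now let all $D_i$ be finite, and write $\sigma_i=\sigma_i^{D_i}$. Applying $\sigma_i^{D_i+1}$ to $\p_jF=\sum_kV^k_j\p_kU$, we get
$$
\delta^i_j\,\sigma_i(F)=V^i_j\,\sigma_i(U).
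$$
As $\sigma_i(U),\sigma_i(F)$ are not both zero, $\sigma_i(U)\neq0$ and $V$ is diagonal. Its entries $\Lambda^i=\sigma_i(F)/\sigma_i(U)$ are distinct by assumption. Cross-differentiation gives equations of the form (\ref{cl}) for $U,F$. So $N$ is spanned by $U,F,\p_i^kU$.

Comparing orders, we see that the $\p_i^kU$ are independent modulo $N(D)$. This gives (\ref{semi}) for the target and shows that $N(D)$ is spanned by $U,F$. Any two of the $\sigma_i$ are independent on this space, so the pair is strict. Finally,
$$
U=s_1(U)\,\bar u+s_2(U)\,\bar f,\qquad F=s_1(F)\,\bar u+s_2(F)\,\bar f,
$$
and $(s_a(U),s_a(F))$ are conservation laws of the target. \hfill$\Box$

\medskip

Applied to $U=u$, $F=f$, the lemma shows that $(M,0)$ is strict.

\begin{lemma}
Let $(N,D)$ and $(N',D')$ be regular, $N'\subset N$ and $D\le D'$. Then they are joined by $|D'|-|D|$ steps of the kind described in Lemma 1(b). If both are strict, all intermediate pairs can be taken strict.
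\end{lemma}

\Proof

Put $k=|D'|-|D|$ and choose a path $D=D^0\le D^1\le\dots\le D^k=D'$ with unit steps. By (\ref{codim}) and the Frobenius theorem, the dual of $N/N'$ has a basis of solutions $z_1,\dots,z_k$. Let $N_t$ be the common kernel of $z_1,\dots,z_t$ in $N$, so that $N_0=N$ and $N_k=N'$. After a generic real change of this basis,
$$
\dim N_t(E)=\max\bigl(\dim N(E)-t,\ \dim N'(E)\bigr)
$$
for all $t$ and all $E$ in a prescribed finite set.

For $E=D^t$ the first entry of the maximum is $2$ and the second is at most $2$. For $E=D^t-e_i$ both are at most $1$, by property 3 and because $D^t\le D'$. If the given pairs are strict, both entries are at most $0$ for $E=D^t-e_i-e_j$. Since jumps are at most one, $(N_t,D^t)$ is regular, respectively strict. \hfill$\Box$

\section{Completeness of the L\'evy and Laplace transformations}

\begin{theorem}
Let ${\cal T}$ be a local linear transformation with finite kernel. Then the target is semihamiltonian with the same Riemann invariants. Near a generic point,
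$$
{\cal T}=\rho'\circ{\cal L}_{\alpha_\kappa}\circ\dots\circ{\cal L}_{\alpha_1}
\circ S_{\beta_s\gamma_s}\circ\dots\circ S_{\beta_1\gamma_1}\circ\rho,
$$
where $\kappa=\dim\ker{\cal T}$, the transformations $\rho,\rho'$ are reciprocal, and all intermediate systems are semihamiltonian.
\end{theorem}

\Proof

Lemma 2 gives the first assertion on a dense set, hence everywhere by continuity. It also gives a strict pair $(N,D)$ with $N\subset M$. The kernel of ${\cal T}$ consists of the solutions of $M$ vanishing on $N$. So $\kappa=\dim M/N=|D|$ by the Frobenius theorem and (\ref{codim}).

Some $D_i$ may be negative, and some Laplace transformations may be undefined. We need a path from $0$ to $D$ which avoids the undefined ones. Put
$$
G=\{E\in{\mathbb Z}^n:\ \dim M(E-e_i)=|E|+1\ \mbox{for all}\ i\}.
$$
By (\ref{RR}) and property 3, $(M,E)$ is regular if $E\in G$ and $|E|=0$. We have $0\in G$. Also $D\in G$, because
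$$
|D|+1\le\dim M(D-e_i)\le\dim N(D-e_i)+\kappa=|D|+1 .
$$

Choose $A$ with $A\ge0$, $A\ge D$, and put $r(x)=\dim M(A)-\dim M(A-x)$ for $x\ge0$. By property 3 this function satisfies the assumptions of Lemma 4 in the Appendix. A vector $x$ is spare in the sense of that lemma exactly when $A-x\in G$. Applying part (a) of the lemma $\kappa$ times, starting from $x=A-D$ with $y=A$, we find $E\in G$ with $E\le D$ and $|E|=0$. By part (b), $0$ is joined to $E$ inside $G$ by steps $e_\beta-e_\gamma$.

By Lemma 1(c) these steps are Laplace transformations. By Lemmas 3 and 1(b), the passage from $(M,E)$ to $(N,D)$ consists of $\kappa$ L\'evy transformations. By Lemma 2 the first and the last normalized bases are reciprocal transforms of $(u,f)$ and $(U,F)$. \hfill$\Box$

\section{Strict hyperbolicity of the intermediate systems}

\begin{theorem}
For $n\le3$, any local linear transformation with finite kernel is, near a generic point, a composition of L\'evy, Laplace and reciprocal transformations between strictly hyperbolic systems. For each $n\ge4$ there is an invertible local linear transformation with no such decomposition.
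\end{theorem}

\Proof

Let $n=2$, and suppose that a regular pair in the proof of Theorem 3 has $\bar\lambda^1=\bar\lambda^2$. By (\ref{semi}) this velocity is constant. Then $w=\bar f-\bar\lambda^1\bar u\neq0$ is killed by $\p_1,\p_2$, so both its orders are $-\infty$. This contradicts $M(-e_1-e_2)=0$.

Let $n=3$, and let $(N,D)$ be as above. Put $e=(1,1,1)$ and
$$
H=\{E:\ N(E-e+e_k)=0\ \mbox{for}\ k=1,2,3\}.
$$
Both $0$ and $D$ lie in $H$. By (\ref{RR}), $(N,E)$ is strict if $E\in H$ and $|E|=|D|$. Choose $A$ with $A\le0$, $A\le D$, and apply Lemma 4 to
$$
r(x)=|x|-\dim N(A-e+x).
$$
Here $x$ is spare exactly when $A+x\in H$. We obtain $E\ge0$ in $H$ with $|E|=|D|$, joined to $D$ inside $H$ by steps $e_\beta-e_\gamma$. Lemma 3 leads from $(M,0)$ to $(N,E)$ through strict pairs, and Laplace transformations lead on to $(N,D)$.

Let $n\ge4$. Start from a system with distinct constant velocities, so that $\p_i\p_ju=0$. Let $b_1,\dots,b_4$ be the standard basis of ${\mathbb R}^4$, with indices taken modulo $4$. Introduce four pseudopotentials by
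$$
\p_iq=\gamma_i\,\p_iu,\qquad \gamma_i=b_i+R^ib_{i+1}\quad(i\le4),
$$
where $\gamma_5,\dots,\gamma_n$ are generic constant vectors. Let $N$ be spanned by the $q^j$ and the $\p_i^ku$, $k\ge1$. Then $N(0)$ consists of the elements $c\,q$, where $c\in K^4$ is a row. We have $\ord_i(cq)\le-1$ if and only if $c\gamma_i=0$. In that case $\p_i(cq)=(\p_ic)q$, so $\ord_i(cq)\le-2$ if and only if also $c\,\p_i\gamma_i=0$.

Modulo $\gamma_1,\gamma_3$, the vectors $\p_1\gamma_1,\ \gamma_2,\ \p_3\gamma_3,\ \gamma_4$ are equal to
$$
b_2,\qquad b_2-R^2R^3b_4,\qquad b_4,\qquad b_4-R^4R^1b_2 .
$$
Together with the classes of $\gamma_5,\dots,\gamma_n$ they are pairwise independent. So $(N,D)$ is strict for $D=-e_1-e_3$. By symmetry, $(N,D')$ is strict for $D'=-e_2-e_4$. By Lemma 1(a) these pairs define two strictly hyperbolic semihamiltonian systems. Each normalized basis generates $N$, so the systems are related by an invertible local transformation ${\cal T}$.

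We claim that any strict pair $(N,E)$ has $E=D$ or $E=D'$. First, $|E|=-2$ by (\ref{codim}). No nonzero element of $N(E)$ has two orders equal to $-\infty$. Applied to $\p_iu$, this gives $E\le0$. For $i\ge5$, an element of $N(0)$ with $\ord_i<0$ has $\ord_i=-\infty$, because $\gamma_i$ is constant. So regularity forces $E_i=0$. Finally, $q^j$ is killed by $\p_{j+1}$ and $\p_{j+2}$ (indices modulo $4$), so $E_{j-1}$ and $E_j$ cannot both vanish. The claim follows.

Suppose that ${\cal T}$ has a decomposition through strictly hyperbolic systems. Each intermediate density and flux generate $N$, since the final ones do. By Lemma 2 they define a strict pair $(N,E)$. One factor replaces $E$ by a vector not exceeding $E+e_\alpha$ for some $\alpha$. But $D'-D$ has two positive entries, so no factor leads from $D$ to $D'$. \hfill$\Box$

\section{Pseudopotentials and the adjoint transformations of L\'evy}

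\begin{theorem}
Let ${\cal T}$ be a linear transformation with finite kernel, with any $n$ and any number of pseudopotentials. Then the target is semihamiltonian with the same Riemann invariants. Near a generic point there are reciprocal transformations $\rho,\rho'$ and compositions ${\cal A},{\cal B}$ of L\'evy transformations between strictly hyperbolic semihamiltonian systems such that
\begin{equation}
{\cal A}\circ\rho'\,(U,F)={\cal B}\circ\rho\,(u,f).
\label{roof}
\end{equation}
Thus, with suitable constants of integration, $(U,F)$ is obtained from $(u,f)$ by
$$
\rho'^{-1}\circ{\cal L}^*_{\beta_1}\circ\dots\circ{\cal L}^*_{\beta_l}\circ
{\cal L}_{\alpha_k}\circ\dots\circ{\cal L}_{\alpha_1}\circ\rho .
$$
\end{theorem}

\Proof

Lemma 2 gives the first assertion and a strict pair $(N,D)$. For large $E$ we have $\dim\hat M(E)=2+m+|E|$. By (\ref{RR}), both $M$ and $N$ have finite codimension in $\hat M$, and so does $N'=M\cap N$. Hence $\dim N'(E)-|E|$ is constant for large $E$. Fix $E$ with $E\ge0$, $E\ge D$, so large that
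$$
\dim N'(E-e_i-e_j)=\dim N'(E)-2\quad\mbox{for all } i\ne j .
$$
Let $N''$ be the common kernel in $N'$ of $\dim N'(E)-2$ generic solutions of $\hat M$. Then $\dim N''(E)=2$ and $N''(E-e_i-e_j)=0$, so $(N'',E)$ is strict.

By Lemma 3, it is reached from $(M,0)$, and also from $(N,D)$, by L\'evy steps through strict pairs. We normalize both chains by the same $s_1,s_2$. Then they end at the same basis of $N''(E)$, which is (\ref{roof}). By Remark 1, each factor of ${\cal A}$ is inverted by an adjoint L\'evy transformation. \hfill$\Box$

\section{Nonlinear transformations}

It remains to remove linearity. Let ${\cal J}$ be an open set in the space with the coordinates $R^i,q^a,u,f,\p_i^ku$. Functions on ${\cal J}$ are smooth and depend on finitely many coordinates. We now allow $\p_iq^a$, $U$ and $F$ to be arbitrary functions on ${\cal J}$. We require only that the total derivatives $\p_i$ commute and that $\p_jF=\sum_kV^k_j\p_kU$.

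A {\it characteristic integral} is a function $I$ on an open subset of ${\cal J}$, not locally a function of $R$ alone, such that $\p_jI=0$ for all $j$ with at most one exception.

\begin{theorem}
Suppose there are no characteristic integrals. Then near a generic point of ${\cal J}$ there are functions $\tilde q^1,\dots,\tilde q^{m'}$, $m'\le m$, such that $\p_i\tilde q^a$, $U$ and $F$ are affine in $\tilde q,u,f,\p_i^ku$, with coefficients depending on $R$ only. After subtraction of one fixed solution, the transformation is linear. If its kernel is finite, it is described by Theorem 5, and for $m=0$ by Theorem 3.
\end{theorem}

\Proof

Construct a field ${\cal K}$ of functions on ${\cal J}$ as in sect.~4, using open sets defined by finitely many coordinates. Let $K\subset{\cal K}$ be the subfield of functions of $R$. Put $\delta w=dw-\sum_j\p_jw\,dR^j$; this is the differential at fixed $R$. Let $\Omega$ be the ${\cal K}$-space with the basis $\delta q^a,\delta u,\delta f,\delta\p_i^ku$. The $\p_i$ act on $\Omega$ as Lie derivatives and commute with $\delta$. This action has the form (\ref{cl}), (\ref{q}) with coefficients in ${\cal K}$. So orders with the properties 1--3 are defined on $\Omega$. Let $\Omega_i$ be the submodule $\{\ord_i=-\infty\}$.

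{\it Step 1. For each $i$, $\ \bigcap_{j\ne i}\Omega_j=0$.}

Otherwise the intersection $\Theta$ of this submodule with some $\Omega(E)$ is nonzero, finite-dimensional, and stable under all $\p_j$ with $j\ne i$. These $\p_j$ annihilate and preserve the Pfaffian system $\Pi=\Theta+{\cal K}\,dR^i$, which involves finitely many coordinates. The Cartan system of $\Pi$ is spanned by $\Pi$ and the forms $d\theta(X,\cdot)$, where $\theta\in\Pi$ and $X$ is annihilated by $\Pi$. It is completely integrable \cite[Ch.~II]{BCG}. It is annihilated by the $\p_j$, $j\ne i$, because $d\theta(\p_j,X)=(\p_j\theta)(X)=0$. Since it contains $\Theta$, one of its first integrals is a characteristic integral. (For equations in the plane, compare the passage from the linearization to nonlinear integrals in \cite{JA}.)

{\it Step 2. Let $b\in\Omega\otimes\Omega$ be symmetric. If its derivatives of order at most $k$ span a space of dimension $O(k)$, then $b=0$.}

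For $i\ne j$, filter $(\Omega/\Omega_i)\otimes(\Omega/\Omega_j)$ by the sum of $\ord_i$ on the first factor and $\ord_j$ on the second. A finite-dimensional subspace of either factor has a basis with distinct finite orders. So a nonzero tensor has a nonzero leading part. The functionals $\sigma_i^k\otimes\sigma_j^l$ identify this part with a homogeneous Laurent polynomial $\sum b_{kl}x^ky^l$. By properties 1 and 2, $\p_i$ multiplies it by $x$, and $\p_j$ by $y$. If the image of $b$ were nonzero, all the $\p_i^k\p_j^lb$ would be independent, and the growth would be quadratic. So this image is zero for all $i\neq j$.

Let $Z\subset\Omega$ be the smallest subspace with $b\in Z\otimes Z$. Then $b$ is a nondegenerate form on $Z^*$. Let $Z_i\subset Z^*$ be the annihilator of $Z\cap\Omega_i$. We have just shown that $b(Z_i,Z_j)=0$ for $i\ne j$. By Step 1, $\sum_{j\ne i}Z_j=Z^*$ for each $i$. Hence all $Z_i$ vanish, and $Z=0$.

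{\it Step 3.} Let ${\cal M}\subset{\cal K}$ be the $K$-span of $u,f,U,F$ and their total derivatives. For a strictly hyperbolic system, the mixed second derivatives of a density along the eigenvectors are combinations of its first derivatives \cite[sect.~1]{Fer}. So the derivatives of order at most $k$ span a subspace of ${\cal M}$ of dimension at most $2(2+nk)$.

Call $\tau=\sum c_a\otimes w_a\in{\cal K}\otimes_K{\cal M}$ a relation if $\sum c_a\,\delta w_a=0$, and put
$$
b(\tau)=\sum\delta c_a\otimes\delta w_a .
$$
On relations, this map is ${\cal K}$-linear and commutes with the $\p_i$. Its values are symmetric, because $\sum\delta c_a\wedge\delta w_a=0$. Step 2 now gives $b(\tau)=0$ for every relation.

Choose $\tilde q^1,\dots,\tilde q^{m'}\in{\cal M}$ so that the differentials $\delta$ of $\tilde q^a,u,f,\p_i^ku$ form a basis of the ${\cal K}$-span of $\delta{\cal M}$. Clearly $m'\le m$. Denote all these functions by $w_a$. For $w\in{\cal M}$, the expansion $\delta w=\sum c_a\delta w_a$ is a relation, so $\delta c_a=0$. Thus the $c_a$, and then also $w-\sum c_aw_a$, are locally functions of $R$.

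Apply this to $w=\p_i\tilde q^a,\ U,\ F$. The differences of solutions satisfy the corresponding homogeneous formulae. Since the $\delta w_a$ are independent, the compatibility conditions of these formulae and the equation $dF=dU\,V$ hold identically. \hfill$\Box$

\medskip

{\bf Remark 3}. The hypothesis of Theorem 6 cannot be dropped. For constant velocities the $\p_iu$ are characteristic integrals, and
$$
U=\sum_i(\p_iu)^2,\qquad F=\sum_i\lambda^i(\p_iu)^2
$$
is a transformation which is not affine. We do not classify the nonlinear transformations of systems with characteristic integrals.

{\bf Remark 4}. For $m=0$ the hypothesis holds, for example, for the systems $\lambda^i=R^i-\varepsilon\sum_kR^k$ with $\varepsilon\notin{\mathbb Z}$. Indeed, linearizing a characteristic integral along a conservation law gives a linear expression $w\neq0$ with $\p_jw=0$ for some $j$. On the conservation laws
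$$
u=\prod_k(z-R^k)^{-\varepsilon},\qquad f=\Bigl(z-\varepsilon\sum_kR^k\Bigr)u,
$$
the ratio $w/u$ is a nonzero rational function of $z$. The equation $\p_jw=0$ would force its order at $z=R^j$ to be $\varepsilon$, which is impossible.

\section{Appendix: an exchange lemma}

The lemma below is a form of the Dilworth truncation from matroid theory, see \cite{Oxley}. Let $r$ be a function on ${\mathbb Z}^n_{\ge0}$ with $r(0)=0$. Assume that each increment $r(x+e_i)-r(x)$ is $0$ or $1$ and is nonincreasing in $x$. Call $x$ {\it independent} if $r(x)=|x|$, and {\it spare} if all the vectors $x+e_i$ are independent. Both properties pass to smaller vectors.

\begin{lemma}
Let $x,y$ be spare.

(a) If $|x|<|y|$, then $x+e_i$ is spare for some $i$ with $x_i<y_i$.

(b) If $|x|=|y|$, then $x$ is joined to $y$ through spare vectors by steps $e_i-e_j$.
\end{lemma}

\Proof

For $I\subset\{1,\dots,n\}$ put $x(I)=\sum_{i\in I}x_i$. Let $\bar r(I)$ be the supremum of $r$ on the vectors supported in $I$. Since the increments do not increase,
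$$
\bar r(I\cup J)+\bar r(I\cap J)\le\bar r(I)+\bar r(J).
$$
A spare vector satisfies $x(I)\le\bar r(I)-1$ for every nonempty $I$. Call $I$ tight if equality holds for $x$. By the two inequalities, the union of two intersecting tight sets is tight. So the maximal tight sets are disjoint.

Suppose that $x+e_i$ is not spare. Then some $x+e_i+e_j$ is dependent. Take a minimal dependent vector $c\le x+e_i+e_j$, and let $I$ be its support. Since $x+e_j$ is independent, $i\in I$. For each $k\in I$ we have $r(c-e_k)=r(c)=|c|-1$. Hence all further increments in the directions of $I$ vanish, and $\bar r(I)=|c|-1\le x(I)+1$. Thus $i$ lies in a tight set.

If (a) failed, every $i$ with $x_i<y_i$ would lie in a maximal tight set. On each such set $y(I)\le\bar r(I)-1=x(I)$. This gives $|y|\le|x|$, a contradiction.

For (b), if $x\neq y$, choose $j$ with $x_j>y_j$ and apply (a) to $x-e_j$ and $y$. The resulting spare vector $x-e_j+e_i$ is closer to $y$, and we repeat the step. \hfill$\Box$

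\end{document}
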